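\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3.4cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Dias}{\mathsf{Dias}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\Pca}{\mathcal{P}}
\newcommand{\Rca}{\mathcal{R}}
\newcommand{\Tca}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cf}{\mathbf{c}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\ik}{\mathfrak{k}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\iz}{\mathfrak{z}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
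\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Noetherian modules and diassociative algebras]
{Noetherian operadic modules and the finite basis problem for
diassociative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over a field of characteristic zero, every variety of
diassociative algebras is defined by finitely many identities.
Equivalently, every quotient of Loday's diassociative operad is finitely
presented. This extends Kemer's solution of the Specht problem for
associative algebras. We deduce it from a general theorem: over any
proper quotient of the associative operad, every submodule of a finitely
generated right module is finitely generated. As another consequence,
the minimal model of any such quotient has finitely many generators in
each homological degree. The proof is an induction on modules of
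covariants of matrices. It uses neither Kemer's finite basis theorem nor
his representability theorem, and it gives a new proof of the former.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A diassociative algebra, or dialgebra, is a vector space with two
associative products $\dashv$ and $\vdash$ tied by three further
relations. Loday introduced these structures~\cite{Lod01} as enveloping
algebras for Leibniz algebras. Their operad $\Dias$ has the associative
operad $\As$ as a quotient and the dendriform operad as Koszul dual. It
is also the case $\gamma = 1$ of the pluriassociative operads
$\Dias_\gamma$ of Giraudo~\cite{Gir16}.
\medskip

The study of these operads in~\cite{Gir16} follows a common pattern. An
operad is first given by a realization. One then looks for a finite
presentation, and then for the relations between relations, which
Koszulity describes completely. This raises a general question: when must
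such finite descriptions exist? For instance, any dialgebra realizes a
quotient of $\Dias$, namely the operad generated by its two products. To
ask whether this operad is finitely presented is to ask whether the
identities of the dialgebra follow from finitely many of them.
\medskip

For associative algebras this is the Specht problem.
Kemer~\cite{Kem87,Kem91} solved it positively in characteristic zero,
and the answer is negative in positive
characteristic~\cite{Bel99,Gri99,Shc99}. Kemer's theorem has been
extended to subspaces stable under substitutions by
Shchigolev~\cite{Shc01}, and to PI algebras graded by a finite group by
Aljadeff and Kanel-Belov~\cite{AK10}. Novikov algebras have the same
property~\cite{DIU23}. We refer to~\cite{Dre26} for a recent survey. To
our knowledge, the case of dialgebras was open. One difficulty is that a
dialgebra monomial has a distinguished letter, and this letter varies
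among the terms of an identity. Another is that a proper variety of
dialgebras may contain all associative algebras.
\medskip

The present work settles this case: \emph{every quotient of $\Dias$ is
finitely presented} (Theorem~\ref{thm:dias}). The result comes from a
theorem about modules. We show that \emph{if $\Pca$ is a proper quotient
of $\As$, then every finitely generated right $\Pca$-module is
noetherian} (Theorem~\ref{thm:modules}). Concretely, in the $d$th tensor
power of a relatively free PI algebra, the subspaces stable under
simultaneous substitutions satisfy the ascending chain condition. The
case $d = 1$ follows from Shchigolev's theorem and contains Kemer's. The
case of the commutative operad $\Com$ is a theorem of Sam and
Snowden~\cite{SS17} on the opposite of the category of finite sets and
surjections. Having all values of $d$ gives control of all higher
syzygies: \emph{the minimal model of $\Pca$ has finitely many generators
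in each homological degree} (Theorem~\ref{thm:minimal}). Kemer's theorem
is the part of this statement that concerns relations.
Table~\ref{tab:results} summarizes the situation.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
Operad & Ideals are & Finitely generated right \\
 & finitely generated & modules are noetherian \\ \hline \hline
$\Com$ & immediate & \cite{SS17} \\ \hline
Proper quotients of $\As$ & \cite{Kem87} & Theorem~\ref{thm:modules} \\ \hline
Quotients of $\Dias$ not above $\As$ & Theorem~\ref{thm:dias}
    & Corollary~\ref{cor:dias_modules} \\ \hline
$\Dias$ & Theorem~\ref{thm:dias} & not settled here
\end{tabular}
\medskip
\caption{Finiteness properties in characteristic zero.}
\label{tab:results}
\end{table}

Several ingredients are borrowed. The reduction to finitely many even and
odd variables is Kemer's. The absorption of traces by alternating
polynomials goes back to Razmyslov (see~\cite{GZ05}), and the use of the
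Artin--Rees lemma in finite basis problems goes back to
Grishin~\cite{Gri90}. Sorting terms by a first occurrence is familiar from
shuffle operads~\cite{DK10} and from~\cite{SS17}. The new point is a class
of modules that is closed under this sorting and under the degeneration
of matrices to block-diagonal ones, and that keeps enough symmetry for
invariant theory to apply.
\medskip

This paper is organized as follows. Section~\ref{sec:prelim} fixes the
definitions and states the classical results on which we rely.
Section~\ref{sec:cov} introduces modules of covariants and proves that
they are noetherian (Theorem~\ref{thm:cov}). Section~\ref{sec:as} applies
this to right modules over quotients of $\As$. Section~\ref{sec:dias}
treats dialgebras and ends with two questions that we leave open, one of
them being the case of $\Dias_\gamma$ for $\gamma \geq 2$.
\bigskip

{\it Notations and general conventions.}
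The ground field $\K$ has characteristic zero. Operads are symmetric, so
that identities may permute their variables. The word \emph{graded} means
graded by $\mathbb{Z}/2\mathbb{Z}$. The Koszul sign rule is used only
where this is said explicitly.

\section{Preliminaries: operads, identities, and main tools}
\label{sec:prelim}
Nothing in this section is new. We refer to~\cite{LV12,Fre09} for operads
and their modules, and to~\cite{GZ05} for polynomial identities.

\subsection{Right modules and stable subspaces}
We first translate statements on modules into statements on polynomials.

\subsubsection{Noetherian spaces}
A vector space with a set of linear operators is \emph{noetherian} if
every ascending chain of invariant subspaces stabilizes. Equivalently,
every invariant subspace is finitely generated. This property passes to
subspaces, quotients, extensions, and finite direct sums. We also use the
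following standard fact. An ascending chain stabilizes as soon as its
intersections with a fixed subspace and its images modulo this subspace
both stabilize.

\subsubsection{Right modules}
A \emph{right module} over an operad $\Pca$ is a sequence $N$ of
$\Sym_n$-modules $N(n)$ with a unital associative action
$N \circ \Pca \to N$. The free right module on one generator of arity $d$
is the tensor power $\Pca^{\otimes d}$. Finitely generated right modules
are thus the quotients of finite direct sums of such powers.

\subsubsection{Stable subspaces}
Let $A$ be the free unital associative algebra on a countably infinite
set of variables. Let $V$ be the span of the variables and $A_+$ the
augmentation ideal. A \emph{substitution} is a unital endomorphism $\phi$
of $A$ preserving $A_+$. It acts on $A^{\otimes d}$ by
$\phi^{\otimes d}$. A subspace is \emph{stable} if all substitutions
preserve it. A \emph{T-ideal} is a stable ideal of $A$ contained in
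$A_+$. Since $A$ is a domain, a finite intersection of nonzero T-ideals
is nonzero.

Stable subspaces are spanned by multihomogeneous elements. They are also
preserved by every derivation $\delta$ of $A$ with
$\delta(V) \subseteq A_+$, as one sees by extracting the coefficient of
$t$ in the action of $x \mapsto x + t\delta(x)$.

Taking multilinear components identifies T-ideals with operad ideals of
$\As$. If $\Pca$ is the quotient of $\As$ associated with a T-ideal $J$,
it also identifies the stable subspaces of $(A_+/J)^{\otimes d}$ with the
submodules of $\Pca^{\otimes d}$.

\subsection{The diassociative operad}
\label{subsec:dias}
The free dialgebra on $V$ is the free $A$-bimodule
$D := A \otimes V \otimes A$, see~\cite{Lod01}. We write its monomials as
$a \check{x} b$ and call $x$ the \emph{central letter}. Let
$\pi : D \to A_+$ be the bimodule morphism $a \check{x} b \mapsto axb$.
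The two products are
\begin{equation}
    f \dashv g := f \, \pi(g), \qquad f \vdash g := \pi(f) \, g.
\end{equation}
The operad $\Dias$ consists of the multilinear components of $D$. It is
the symmetrization of the nonsymmetric operad $\Dias_1$
of~\cite{Gir16}.

A dialgebra endomorphism $\psi$ of $D$ is determined by arbitrary
elements $\psi(\check{x})$ of $D$, through
\begin{equation} \label{equ:endo}
    \psi(a \check{x} b) = \bar\psi(a) \, \psi(\check{x}) \, \bar\psi(b),
\end{equation}
where $\bar\psi$ is the substitution $x \mapsto \pi(\psi(\check{x}))$. A
\emph{T-ideal of $D$} is a dialgebra ideal preserved by all these
endomorphisms. In particular it is a sub-bimodule. The T-ideals of $D$
correspond to the operad ideals of $\Dias$, and also to the varieties of
dialgebras.

We identify $D$ with $A \otimes A_+$ by $a \check{x} b \mapsto a \otimes xb$.
For a substitution $\phi$, the map $\phi \otimes \phi$ is then the
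dialgebra endomorphism sending $\check{x}$ to $1 \otimes \phi(x)$.

\subsection{Classical results}
\label{subsec:classical}
A partition $\lambda$ lies in the \emph{$k$-hook} if
$\lambda_{k + 1} \leq k$. We write $S^\lambda$ for the associated simple
$\Sym_n$-module. In (R4) and (R5), the field $\K$ is algebraically
closed.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If $J$ is a nonzero T-ideal, there is a $k$ such that all simple
constituents of the multilinear components of $A/J$ lie in the
$k$-hook~\cite{AR82}.

\item Let $W$ be a graded space of dimension $k|k$, and let $\Sym_n$ act
on $W^{\otimes n}$ with the sign rule. Then
$S^\lambda \otimes_{\Sym_n} W^{\otimes n} \ne 0$ if and only if $\lambda$
lies in the $k$-hook. Moreover, if $\lambda$ lies in the $k$-hook and
$\mu$ in the $k'$-hook, then all constituents of the induction product of
$S^\lambda$ and $S^\mu$ lie in the $(k + k')$-hook~\cite{BR87}.

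\item A graded associative algebra whose even part satisfies a polynomial
identity satisfies one itself~\cite{BC86}. A finitely generated
associative algebra satisfying a polynomial identity satisfies all the
identities of the algebra of $q \times q$ matrices, for some $q$. This
second fact follows from the Razmyslov--Kemer--Braun theorem on the
nilpotency of the radical and from Lewin's theorem on block-triangular
matrices~\cite{Bra84,Lew74,GZ05}.

\item Let $Y$ and $E$ be finite-dimensional rational representations of a
reductive group $G$. The algebra $\K[Y]^G$ is finitely generated, and
$(E \otimes \K[Y])^G$ is a finitely generated module over it. For any
ideal $\ia$ of $\K[Y]^G$, the Reynolds operator gives
$(E \otimes \ia\K[Y])^G = \ia (E \otimes \K[Y])^G$. If $Y$ is a space of
representations of a quiver and $G$ is its group of base changes, then
$\K[Y]^G$ is generated by the traces along oriented cycles~\cite{LP90}.

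\item Let $\jj$ be a radical ideal of a polynomial ring in at most $h$
indeterminates, $h \geq 1$. A polynomial vanishing to order at least $hm$
at every zero of $\jj$ belongs to $\jj^m$. This combines the
Zariski--Nagata theorem~\cite{EH79} with the comparison of symbolic and
ordinary powers~\cite{ELS01,HH02}.

\item Every left or right ideal of $A$ is a free $A$-module~\cite{Coh06}.
\end{enumerate}

\section{Modules of covariants}
\label{sec:cov}
In this section $\K$ is algebraically closed. We consider equivariant
polynomial functions of infinitely many matrices, together with operators
that multiply one matrix by others. We prove that these spaces are
noetherian by induction on the size of the matrices.

\subsection{Construction and first properties}
The application needs only a simple case of the definition below. The
additional data appear in the course of the induction.

\subsubsection{Configurations}
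A \emph{configuration} $\cf$ consists of the following data.
\begin{enumerate}[label={\it (\roman*)},leftmargin=*]
\item A finite set $L$ of \emph{sites} and, for each $\ell \in L$, a
nonzero finite-dimensional graded space
$W_\ell = W_{\ell, 0} \oplus W_{\ell, 1}$. We set
$B_\ell := \End(W_\ell)$ and $B^\circ := \prod_\ell B_\ell$. We denote by
$G$ the group of invertible even elements of $B^\circ$, which is a
product of general linear groups.
\item A finite-dimensional graded unital $B^\circ$-bimodule $F$. We denote
by $B$ the graded algebra $B^\circ \oplus F$ in which $F^2 = 0$. The
group $G$ acts on $B$ by conjugation.
\item A finite totally ordered set $S$ of \emph{sorts}. Each sort $s$ has
a parity $|s|$ and a graded ideal
$\ii_s = (\ii_s \cap B^\circ) \oplus (\ii_s \cap F)$ of $B$. We require
$\ii_s \supseteq \ii_t$ whenever $s \leq t$.
\item A finite-dimensional rational $G$-module $E$ and an integer
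$r \geq 0$.
\end{enumerate}
The \emph{size} of $\cf$ is $\dim B^\circ$. We call $\cf$ \emph{plain} if
$F = 0$ and $r = 0$.

\subsubsection{The module of a configuration}
For each sort $s$, take a countably infinite set $X_s$ of variables of
parity $|s|$. A variable of $X_s$ takes its values in the component of
parity $|s|$ of $B/\ii_s$. Let $\Oca$ be the polynomial ring in the
coordinates of all the variables. Let $\Oca_r$ be its component of total
degree $r$ in the coordinates along $F$. We set
\begin{equation}
    C(\cf) := (E \otimes \Oca_r)^G,
\end{equation}
and view its elements as equivariant functions with values in $E$.

Let $x, x' \in X_s$, and let $w$ be a possibly empty word of even parity
whose letters have sorts $\geq s$. By {\it (iii)}, the product $x'w$ has a
well-defined value in $B/\ii_s$, of parity $|s|$. The associated
\emph{elementary derivation} is
\begin{equation}
    \partial_{x, x'w} f :=
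    \frac{d}{dt}\Big|_{t = 0} f(\dots, x + t x'w, \dots).
\end{equation}
It preserves $C(\cf)$, because the product of $B$ is equivariant and
respects the degree along $F$. A \emph{submodule} of $C(\cf)$ is a
subspace preserved by all elementary derivations.

For instance, take $B = \K \times \K$, one even sort with zero ideal,
$E = \K$, and $r = 0$. Then $C(\cf) = \K[X] \otimes \K[X]$, and the
elementary derivations act on both factors by the Leibniz rule.

In each $X_s$, we choose $\dim B$ variables and call them \emph{basic}.

\begin{Lemma} \label{lem:detect}
Any submodule of $C(\cf)$ is spanned by multihomogeneous elements and is
preserved by the renamings of variables within their sorts. If
$N \subsetneq N'$ are submodules, then $N' \setminus N$ contains a
multilinear element. It also contains an element involving only basic
variables.
\end{Lemma}
\begin{proof}
The derivations $\partial_{x, x'}$ make $C(\cf)$ a polynomial
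representation of the product of the general linear Lie algebras on the
sets $X_s$. This gives the first assertion. Every nonzero polynomial
representation has a nonzero multilinear weight space. By the Cauchy
formula, the partitions occurring in $\Oca$ for a given sort have at most
$\dim B$ rows. Hence each simple constituent also has a nonzero weight
vector involving only basic variables. It remains to apply these two
facts to $N'/N$.
\end{proof}

\subsubsection{Marks}
Let $M \subseteq L$. A plain configuration is \emph{marked at $M$} if it
is given with a decomposition of $G$-modules
\begin{equation}
    E = E' \otimes \bigotimes_{\ell \in M} H_\ell^*,
    \qquad H_\ell = \Hom(W_{\ell, i_\ell}, W_{\ell, j_\ell}) \ne 0.
\end{equation}
An element $f$ of $C(\cf)$ is then a function with values in $E'$ that
depends linearly on one more argument $y_\ell \in H_\ell$ for each
$\ell \in M$.

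A variable of sort $s$ is \emph{present at $\ell$} if
$B_\ell \not\subseteq \ii_s$. It then has a component in $B_\ell$. For
$\ell \in M$ and an even word $w$ in variables present at $\ell$, we have
an operator
\begin{equation} \label{equ:mark}
    f \longmapsto f(\dots, y_\ell w, \dots),
\end{equation}
where $w$ is evaluated in $B_\ell$. An \emph{$M$-submodule} is a submodule
preserved by these operators. We say that $C(\cf)$ is
\emph{$M$-noetherian} if its $M$-submodules satisfy the ascending chain
condition.

\subsection{Marking a variable}
Our first reduction singles out the first variable that uses a given part
of $B$. It serves both to remove $F$ and to create marks.

\subsubsection{Refined configurations}
We consider a configuration $\cf$ and an ideal $\iz$ of $B$ in one of two
situations.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\iz = F$ and $r \geq 1$. We set $M := M' := \emptyset$.
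\item $\cf$ is plain and marked at $M$, and $\iz = B_\ell$ for some
$\ell \notin M$. We set $M' := M \cup \{\ell\}$.
\end{enumerate}
A variable \emph{avoids $\iz$} in a function $f$ if $f$ depends only on
its class modulo $\iz$. Let $\cf^\infty$ be obtained from $\cf$ by adding
$\iz$ to every ideal $\ii_s$. Then $C(\cf^\infty)$ is the submodule of
$C(\cf)$ in which all variables avoid $\iz$.

For each sort $s$, we define another configuration $\cf^s$. We replace $s$
by two consecutive sorts $s' < s''$ of parity $|s|$, and we choose a
partition
\begin{equation}
    X_s = X_{s'} \sqcup \{y\} \sqcup X_{s''}
\end{equation}
with $X_{s'}$ and $X_{s''}$ infinite. Both new sorts start with the ideal
$\ii_s$. We call the sorts $\leq s'$ \emph{early} and the others
\emph{late}, and we add $\iz$ to the ideal of every early sort. We replace
$E$ by $E \otimes H^*$, where $H$ is the component of parity $|s|$ of
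$(\iz + \ii_s)/\ii_s$. In situation (a), we also replace $r$ by $r - 1$.

In situation (b), the space $H$ is either zero or the direct sum of the
spaces $\Hom(W_{\ell, i}, W_{\ell, i + |s|})$. Each summand is preserved by
right multiplication by even elements. Thus $C(\cf^s)$ is a direct sum of
at most two modules marked at $M'$, and we equip it with the corresponding
operators. If $H \ne 0$, the variables present at $\ell$ in $\cf^s$ are
exactly the late ones.

\subsubsection{The reduction}

\begin{Lemma} \label{lem:marking}
If $C(\cf^\infty)$ is noetherian and $C(\cf^s)$ is $M'$-noetherian for all
$s \in S$, then $C(\cf)$ is $M$-noetherian.
\end{Lemma}
\begin{proof}
Let $C_s$ be the space of the $f \in C(\cf)$ that are linear in $y$ and in
which all early variables avoid $\iz$. Restricting $y$ to $H$ defines a map
\begin{equation}
    \rho_s : C_s \to C(\cf^s),
\end{equation}
whose kernel consists of the $f \in C_s$ in which $y$ also avoids $\iz$.
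For an $M$-submodule $N$, set $N^\infty := N \cap C(\cf^\infty)$ and
$N^s := \rho_s(N \cap C_s)$.

We claim that $N^s$ is an $M'$-submodule. It suffices to lift each
operator of $C(\cf^s)$ through $\rho_s$ to an operator of $C(\cf)$ that
preserves $C_s$.
\begin{itemize}[leftmargin=*]
\item An elementary derivation $\partial_{x, x'w}$ of $\cf^s$ is also one
of $\cf$, and it does not involve $y$. If $x$ is early, then
$\partial_{x, x'w} f$ involves $x'w$ only modulo $\iz$, hence involves the
letters of $x'w$ in this product only modulo $\iz$. If $x$ is late, then
all letters of $x'w$ are late. In both cases $C_s$ is preserved.
\item An operator~\eqref{equ:mark} at a site of $M$ introduces only
coordinates at this site, of variables other than $y$. This site is not
$\ell$, so $C_s$ is preserved.
\item In situation (b), the operator~\eqref{equ:mark} at $\ell$ lifts to
$\partial_{y, yw}$. This is an elementary derivation of $\cf$, and it
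preserves $C_s$, because the letters of $w$ are late.
\end{itemize}

It remains to show that $M$-submodules $N \subseteq N'$ are equal if
$N^\infty = N'^\infty$ and $N^s = N'^s$ for all $s$. Suppose that they are
not. By Lemma~\ref{lem:detect}, some element of $N' \setminus N$ is
multilinear in variables $x_1, \dots, x_n$, which we list by nondecreasing
sorts. Among the elements of $N' \setminus N$ multilinear in these
variables, choose $f$ so that $x_1, \dots, x_a$ avoid $\iz$ in $f$, with
$a$ maximal. Since $N^\infty = N'^\infty$, we have $a < n$.

Let $s$ be the sort of $x_{a + 1}$. After a renaming, $x_1, \dots, x_a$ are
early, $x_{a + 1} = y$, and the remaining $x_i$ are late. Then
$f \in C_s$, so $\rho_s(f) = \rho_s(g)$ for some $g \in N \cap C_s$. We may
replace $g$ by its component multilinear in $x_1, \dots, x_n$. Now
$f - g \in N' \setminus N$, and $x_1, \dots, x_{a + 1}$ avoid $\iz$ in
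$f - g$. This contradicts the maximality of $a$.
\end{proof}

In the example $\K[X] \otimes \K[X]$, let $\iz$ be the second factor of
$B$. A variable avoids $\iz$ when it does not occur on the right of the
tensor sign. If $u$ is early and $v$ is late, then
$\rho_s(uy \otimes v - uv \otimes y) = - uv \otimes y$.

\subsection{Splitting a site}
\label{subsec:split}
Let $\cf$ be plain and write $C := C(\cf)$. Our second reduction expands
functions along block-diagonal matrices.

\subsubsection{The filtration of a splitting}
A \emph{splitting} $\sigma$ is a site $\ell$ with a decomposition
$W_\ell = W' \oplus W''$ into nonzero graded subspaces. There are finitely
many splittings up to the action of $G$, and we fix a set $\Sigma$ of
representatives. Let $\im_\sigma$ be the ideal of $\Oca$ generated by the
coordinates of all variables along $\Hom(W', W'')$ and $\Hom(W'', W')$. We
set
\begin{equation}
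    C_\sigma^e := C \cap (E \otimes \im_\sigma^e),
    \qquad C^e := \bigcap_{\sigma \in \Sigma} C_\sigma^e,
\end{equation}
with $C^e := C$ if $\Sigma$ is empty.

\begin{Lemma} \label{lem:split}
Each $C^e$ is a submodule of $C$. If the modules of all configurations of
smaller size than $\cf$ are noetherian, then $C/C^e$ is noetherian.
\end{Lemma}
\begin{proof}
Fix $\sigma$ and $k \geq 0$. Define a configuration $\cf'$ as follows.
Replace the site $\ell$ by two sites with spaces $W'$ and $W''$, and take
$F := \Hom(W', W'') \oplus \Hom(W'', W')$. The resulting algebra $B'$ has
the same underlying space as $B$. Keep the subspaces $\ii_s$, which are
ideals of $B'$. Restrict $E$ to the new group $G' \subseteq G$, and take
$r := k$. The size of $\cf'$ is smaller than that of $\cf$.

Grade $\Oca$ by the degree in the generators of $\im_\sigma$. Consider the
component at $\ell$ of a product $x'w$ computed in $B$. Its diagonal blocks
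have only terms of even degree, and its off-diagonal blocks have only terms
of odd degree. The terms of degrees $0$ and $1$ form the product computed
in $B'$. Therefore an elementary derivation of $\cf$ is the corresponding
derivation of $\cf'$ plus operators that raise the degree.

It follows that $C_\sigma^k$ is a submodule, and that taking the component
of degree $k$ embeds the module $C_\sigma^k/C_\sigma^{k + 1}$ into
$C(\cf')$. Under the hypothesis, each $C/C_\sigma^e$ is thus noetherian.
Finally, $C/C^e$ embeds into their finite direct sum.
\end{proof}

\subsubsection{Reducible points}
Let $Y$ be the finite-dimensional space of values of the basic variables.
We set
\begin{equation}
    \Tca := \K[Y]^G, \qquad C_\fin := (E \otimes \K[Y])^G \subseteq C.
\end{equation}
Both $Y$ and $G$ are products over the sites, so that
$\Tca = \bigotimes_\ell \Tca_\ell$. A point of $Y$ is \emph{reducible at
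$\ell$} if its components in $B_\ell$ all preserve some proper nonzero
graded subspace of $W_\ell$.

\begin{Lemma} \label{lem:deep}
Let $\ia$ be an ideal of $\Tca$ such that every zero of $\ia$ in $Y$ is
reducible at some site. Then $C^e \cap C_\fin \subseteq \ia \, C_\fin$ for
some $e$.
\end{Lemma}
\begin{proof}
Let $\jj$ be the radical of $\ia \K[Y]$. Choose $m \geq 1$ such that
$\jj^m \subseteq \ia \K[Y]$, and let $h := 1 + \dim Y$. For each
$\sigma \in \Sigma$, consider the one-parameter subgroup of $G$ that scales
$W''$ and fixes $W'$ and the other sites. Let $\kappa$ bound the absolute
values of the weights of all these subgroups on $E$. Set
$e := 2hm + \kappa$, and let $f \in C^e \cap C_\fin$.

Let $p$ be a zero of $\jj$. We show that $f$ vanishes to order at least
$hm$ at $p$. This order is constant on $G$-orbits. We may therefore assume
that $p$ preserves the subspace $W'$ of some $\sigma \in \Sigma$, so that
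the coordinates along $\Hom(W', W'')$ vanish at $p$. Consider a monomial
of $f$, of degree $a$ in these coordinates and of degree $b$ in the
coordinates along $\Hom(W'', W')$. We have $a + b \geq e$ because
$f \in C_\sigma^e$, and $|a - b| \leq \kappa$ because $f$ is invariant.
Hence $a \geq hm$, as required.

By (R5), $f$ belongs to $E \otimes \ia\K[Y]$. By (R4), it belongs to
$\ia \, C_\fin$.
\end{proof}

\subsection{Multiplication by invariants}
We keep the notations of Section~\ref{subsec:split}. The next lemma shows
that, away from the reducible points, the operators~\eqref{equ:mark} can
multiply by invariants.

\begin{Lemma} \label{lem:conductor}
Let $\ell$ be a site and $i$ a parity such that $W_{\ell, i} \ne 0$. There
is an ideal $\ic_\ell$ of $\Tca_\ell$ with the following properties.
\begin{enumerate}[label={\it (\roman*)},leftmargin=*]
\item For each $c \in \ic_\ell$, some $\K$-linear combination of even
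words in the basic variables present at $\ell$ acts on $W_{\ell, i}$ as
$c \cdot \id$.
\item Every zero of $\ic_\ell$ in $Y$ is reducible at $\ell$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We drop the index $\ell$ from $W$. Let $\Rca = \Rca_0 \oplus \Rca_1$ be the
unital $\K$-subalgebra of $\End(W) \otimes \K[Y]$ generated by the basic
variables present at $\ell$. Let $\Rca'$ be the algebra of restrictions to
$W_i$ of the elements of $\Rca_0$. Set
\begin{equation}
    \ik := \{u \in \Rca' : \Tca_\ell \, u \subseteq \Rca'\},
    \qquad
    \ic_\ell := \{c \in \Tca_\ell : c \cdot \id \in \ik\}.
\end{equation}
Then $\ik$ is a two-sided ideal of $\Tca_\ell \Rca'$, and $\ic_\ell$ is an
ideal satisfying {\it (i)}.

We first construct elements of $\ik$. For a parity $j$ with $W_j \ne 0$,
let $n := (\dim W_j)^2$ and consider the Capelli polynomial
\begin{equation}
    P_j(a; b) := \sum_{\tau \in \Sym_n} \sgn(\tau) \,
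    a_{\tau(1)} b_1 a_{\tau(2)} \cdots b_{n - 1} a_{\tau(n)},
\end{equation}
with all arguments in $\Rca_0$. It is alternating in $n = \dim \End(W_j)$
arguments. Hence, for any $u \in \Rca_0$, we have on $W_j$
\begin{equation} \label{equ:absorb}
    \sum_{k = 1}^n P_j(a_1, \dots, u a_k, \dots, a_n; b)
    = (\dim W_j) \tr(u|_{W_j}) \, P_j(a; b).
\end{equation}
Now let $j := 1 - i$. Consider the span of the restrictions to $W_i$ of
the elements
\begin{equation} \label{equ:capelli}
    P_i(a; b) \, v \, P_j(a'; b') \, v', \qquad v, v' \in \Rca_1,
\end{equation}
where only the first factor is kept if $W_j = 0$. View each even variable
as a loop at each of two vertices, and each odd variable as a pair of
opposite arrows. By (R4), $\Tca_\ell$ is generated by the traces of even
words on $W_0$ and on $W_1$. By~\eqref{equ:absorb}, our span is then a
$\Tca_\ell$-module, so it is contained in $\ik$.

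Let $p \in Y$ be a point that is not reducible at $\ell$. A nonzero
$\Rca_0(p)$-submodule of $W_0$ or $W_1$ generates under $\Rca(p)$ a graded
subspace, which must be $W$. Thus each of $W_0$ and $W_1$ is zero or simple
over $\Rca_0(p)$. By Burnside's theorem, $\Rca_0(p)$ induces all of
$\End(W_0)$, and also all of $\End(W_1)$. If both spaces are nonzero, then
$\Rca_1(p)$ induces a nonzero sub-bimodule of $\Hom(W_0, W_1)$, hence all
of it. The same holds for $\Hom(W_1, W_0)$.

The Capelli polynomial with $q^2$ alternating arguments is not an identity
of $q \times q$ matrices~\cite{GZ05}. So some element~\eqref{equ:capelli}
is nonzero on $W_i$ at $p$. Therefore $\ik(p)$ is a nonzero ideal of
$\Rca'(p) = \End(W_i)$, and there is a $u \in \ik$ with $u(p) = \id$. The
coefficients of the characteristic polynomial of $u$ lie in $\Tca_\ell$.
By the Cayley--Hamilton theorem, $\det(u) \cdot \id \in \ik$. Thus
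$\det(u)$ is an element of $\ic_\ell$ that does not vanish at $p$, which
proves {\it (ii)}.
\end{proof}

\subsection{Noetherianity}
We first treat the case where every site is marked, and then remove the
marks.

\begin{Lemma} \label{lem:all_marked}
Let $\cf$ be a plain configuration marked at $L$. If the modules of all
configurations of smaller size are noetherian, then $C(\cf)$ is
$L$-noetherian.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lem:conductor} to each site $\ell$ with the parity
$i_\ell$ of its mark. Let $\ic := \bigotimes_\ell \ic_\ell$, an ideal of
$\Tca$. Every zero of $\ic$ is reducible at some site. Since the elements
of $C$ are linear in $y_\ell$, multiplication by an element of $\ic_\ell$
is a linear combination of operators~\eqref{equ:mark}. Thus
$\ic N \subseteq N$ for every $L$-submodule $N$.

Let $N_1 \subseteq N_2 \subseteq \cdots$ be $L$-submodules. By (R4),
$C_\fin$ is a noetherian $\Tca$-module. So there are an index $n_0$ and a
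$\Tca$-submodule $Q$ such that $\Tca (N_n \cap C_\fin) = Q$ for all
$n \geq n_0$. In particular $\ic Q \subseteq N_{n_0}$. The Artin--Rees
lemma gives a $k \geq 1$ such that
$Q \cap \ic^k C_\fin \subseteq \ic Q$. Let $e$ be given by
Lemma~\ref{lem:deep} for the ideal $\ic^k$. For all $n \geq n_0$,
\begin{equation}
    N_n \cap C^e \cap C_\fin
    \; \subseteq \; Q \cap \ic^k C_\fin
    \; \subseteq \; \ic Q
    \; \subseteq \; N_{n_0}.
\end{equation}
By Lemma~\ref{lem:detect}, it follows that
$N_n \cap C^e = N_{n_0} \cap C^e$. By Lemma~\ref{lem:split}, the images of
the $N_n$ in $C/C^e$ also stabilize. Hence the chain stabilizes.
\end{proof}

\begin{Theorem} \label{thm:cov}
For any configuration $\cf$, the module $C(\cf)$ is noetherian.
\end{Theorem}
\begin{proof}
We use induction on the size. In size zero, $C(\cf)$ is
finite-dimensional. Fix a nonempty family $(W_\ell)_{\ell \in L}$, and
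assume the theorem for all smaller sizes.

We first show that $C(\cf)$ is $M$-noetherian for every plain
configuration on these sites that is marked at $M$. We use descending
induction on $M$. The case $M = L$ is Lemma~\ref{lem:all_marked}.
Otherwise, choose $\ell \notin M$ and consider situation (b). In
$\cf^\infty$, no variable is present at $\ell$. Delete this site, and
replace $E$ by its invariants under the corresponding factor of $G$. This
gives a configuration of smaller size with the same module, so
$C(\cf^\infty)$ is noetherian. Each $C(\cf^s)$ is $M'$-noetherian by the
descending induction. Lemma~\ref{lem:marking} completes this step. The
case $M = \emptyset$ is the theorem for plain configurations.

For an arbitrary configuration on these sites, we use induction on $r$. If
$r = 0$, then $C(\cf)$ is the module of the plain configuration obtained
by reduction modulo $F$. If $r \geq 1$, consider situation (a). We have
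$C(\cf^\infty) = 0$, and each $\cf^s$ has parameter $r - 1$.
Lemma~\ref{lem:marking} applies again.
\end{proof}

\section{Modules over quotients of the associative operad}
\label{sec:as}
The field $\K$ is again any field of characteristic zero. We prove our
main theorem on modules and draw its homological consequence.

\subsection{Noetherianity of right modules}
A relatively free PI algebra need not satisfy the identities of a matrix
algebra, as the Grassmann algebra shows. Following Kemer, we get around
this by using odd variables.

\begin{Theorem} \label{thm:modules}
For any nonzero T-ideal $J$ and any $d \geq 0$, the stable subspaces of
$(A/J)^{\otimes d}$ satisfy the ascending chain condition. Consequently,
every finitely generated right module over a proper quotient of $\As$ is
noetherian.
\end{Theorem}
\begin{proof}
The second assertion follows from the first by
Section~\ref{sec:prelim}. Stable subspaces are determined by their
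multilinear components, and extension of scalars preserves strict
inclusions. We may thus assume that $\K$ is algebraically closed. Let
$N_1 \subseteq N_2 \subseteq \cdots$ be the preimages in $A^{\otimes d}$ of
a chain of stable subspaces of $(A/J)^{\otimes d}$.
\smallskip

\noindent{\it Step 1: finitely many graded variables.}
By (R1) and (R2), all constituents of the multilinear components of
$(A/J)^{\otimes d}$ lie in some $k$-hook. Let $U$ be a set of $k$ even and
$k$ odd variables. For a stable subspace $N$ of $A^{\otimes d}$, set
\begin{equation}
    N[U] := \bigoplus_{m \geq 0} N(m) \otimes_{\Sym_m} (\K U)^{\otimes m}
    \; \subseteq \; \K\langle U \rangle^{\otimes d},
\end{equation}
with the sign rule. This space is spanned by the signed evaluations of the
multilinear elements of $N$ at letters of $U$. Since $N$ is stable, it also
contains their signed evaluations at homogeneous elements of
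$\K\langle U \rangle$ without constant term.

Call \emph{graded substitution} a morphism of free graded algebras that
preserves parities and augmentation ideals. We have just seen that $N[U]$
is preserved by $\phi^{\otimes d}$ for every graded substitution $\phi$ of
$\K\langle U \rangle$. No sign occurs in this action, because $\phi$ is
even. Moreover, the construction $N \mapsto N[U]$ is exact. By (R2),
$N_n[U] = N_{n + 1}[U]$ implies $N_n = N_{n + 1}$. It is therefore enough
to show that the spaces $N_n[U]$ stabilize. From now on, no sign rule is
used.
\smallskip

\noindent{\it Step 2: generic matrices.}
The space $J[U]$ is a graded ideal of $\K\langle U \rangle$. Let $R$ be the
quotient. The even elements without constant term of $R$ satisfy the
multilinear identities in $J$. Substituting commutators in one of them gives
an identity of the whole even part. By (R3), $R$ satisfies all the
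identities of $q \times q$ matrices for some $q$.

Let $W := \K^q \oplus \K^q$, of dimension $q|q$. Suppose that
$a \in \K\langle U \rangle$ vanishes at all evaluations in $\End(W)$ that
respect parities. Evaluate the even and the odd variables respectively at
matrices of the forms
\begin{equation}
    \begin{pmatrix} z & 0 \\ 0 & z \end{pmatrix}
    \qquad \mbox{and} \qquad
    \begin{pmatrix} 0 & z \\ z & 0 \end{pmatrix}.
\end{equation}
We find that the even and odd parts of $a$ are identities of
$q \times q$ matrices. Hence $a \in J[U]$.

Let $\cf$ be the plain configuration with $d$ sites, each carrying $W$, with
one even and one odd sort, with zero ideals, and with
$E := B_1 \otimes \dots \otimes B_d$. Let $X \supseteq U$ be its set of
variables. Evaluating the $\ell$th tensor factor at the site $\ell$ defines
a map
\begin{equation}
    \theta : \K\langle X \rangle^{\otimes d} \to C(\cf).
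\end{equation}
This map is a tensor product of $d$ evaluation maps, so its kernel is
spanned by the tensors having one factor in the kernel of an evaluation.
By the previous paragraph, for all $n$,
\begin{equation} \label{equ:kernel}
    \ker \theta \cap \K\langle U \rangle^{\otimes d} \subseteq N_n[U].
\end{equation}

\noindent{\it Step 3: conclusion.}
Let $Q_n$ be the span of the images of $N_n[U]$ under all graded
substitutions $\K\langle U \rangle \to \K\langle X \rangle$. It is preserved
by the graded substitutions of $\K\langle X \rangle$. Hence it is preserved
by each derivation $x \mapsto x'w$ with $x, x'$ of the same parity and $w$
even. So $\theta(Q_n)$ is a submodule of $C(\cf)$. By
Theorem~\ref{thm:cov}, $\theta(Q_n) = \theta(Q_{n + 1})$ for all large $n$.

For such an $n$, any $f \in N_{n + 1}[U]$ can be written $g + g'$ with
$g \in Q_n$ and $g' \in \ker \theta$. Send the variables of
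$X \setminus U$ to zero. This fixes $f$, maps $Q_n$ into $N_n[U]$, and
preserves $\ker \theta$. By~\eqref{equ:kernel}, we obtain $f \in N_n[U]$.
\end{proof}

Taking $d = 1$, and taking for $J$ the first nonzero term of a chain, we
recover Kemer's theorem.

\begin{Corollary}[Kemer~\cite{Kem87}] \label{cor:kemer}
The T-ideals of $A$ satisfy the ascending chain condition.
\end{Corollary}

\subsection{Minimal models}
Let $\Pca$ be an operad with $\Pca(0) = 0$ and $\Pca(1) = \K$. Let
$\mathrm{B}\Pca$ be its bar construction, graded by the number of vertices.
For $i \geq 1$, the space $H_i(\mathrm{B}\Pca)$ is the space of generators
of degree $i - 1$ of the minimal model of $\Pca$,
see~\cite{Mar96,LV12}. It records the generators of $\Pca$ for $i = 1$ and
the relations for $i = 2$. We say that $\Pca$ is of \emph{finite homological
type} if each $H_i(\mathrm{B}\Pca)$, summed over all arities, is
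finite-dimensional. Finitely generated Koszul operads have this property.

\begin{Theorem} \label{thm:minimal}
Every nonzero quotient of $\As$ is of finite homological type. More
generally, so is every operad $\Pca$ with $\Pca(0) = 0$ and $\Pca(1) = \K$
whose finitely generated right modules are noetherian.
\end{Theorem}
\begin{proof}
The operad $\As$ is Koszul. By Theorem~\ref{thm:modules}, it thus suffices
to prove the second assertion. The twisted composite product
$\mathrm{B}\Pca \circ \Pca$ is a resolution of the trivial right module by
free right modules~\cite[Section~6.5]{LV12}. Its complex of
indecomposables is $\mathrm{B}\Pca$. By noetherianity, the trivial module
also has a resolution by finitely generated free right modules. Free right
modules are projective in characteristic zero, so these two resolutions
are homotopy equivalent. Hence $H_i(\mathrm{B}\Pca)$ is a subquotient of
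the space of generators of the $i$th term of the second resolution, and
this space is finite-dimensional.
\end{proof}

\section{Quotients of the diassociative operad}
\label{sec:dias}
The free dialgebra is $A \otimes A_+$, and a nonzero T-ideal of $D$ need not
impose an identity on either factor. For instance, the quotient by
$x \dashv y - x \vdash y$ is $A_+$. We now reduce this situation to
Theorem~\ref{thm:modules}.

\subsection{Tensors with a free factor}
We use a familiar device from the theory of prime rings. Let
$a_1, \dots, a_k \in A$ be linearly independent, and let $z$ be a variable
occurring in none of them. The linear map
\begin{equation} \label{equ:shorten}
    a \longmapsto a z a_k - a_k z a
\end{equation}
kills $a_k$ and sends $a_1, \dots, a_{k - 1}$ to linearly independent
elements. Indeed, if $z$ does not occur in $a$, then $a z a_k = a_k z a$
means $a \otimes a_k = a_k \otimes a$, that is, $a \in \K a_k$.

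\subsubsection{Two free factors}

\begin{Lemma} \label{lem:two}
Every nonzero stable two-sided ideal $\ia$ of $A \otimes A$ contains
$J \otimes J$ for some nonzero T-ideal $J$.
\end{Lemma}
\begin{proof}
Applying maps~\eqref{equ:shorten} to the first factor of a nonzero element
of $\ia$, we obtain $a \otimes b \in \ia$ with $a, b \ne 0$. For any
derivation $\delta$ with $\delta(V) \subseteq A_+$, we have
\begin{equation}
    \delta(a) \otimes b^2
    = \bigl(\delta(a) \otimes b + a \otimes \delta(b)\bigr)(1 \otimes b)
    - \bigl(1 \otimes \delta(b)\bigr)(a \otimes b) \in \ia.
\end{equation}
By iteration, $\delta^n(a) \otimes b^{2^n} \in \ia$ for all $n$.

Choose $\delta$ sending the variables of $a$ to distinct new variables and
killing all the others. Take for $n$ the degree of $a$. Then $\delta^n(a)$
is $n!$ times the top homogeneous component of $a$, written in the new
variables. Thus $\ia$ contains some $a' \otimes b' \ne 0$ in which $a'$ and
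$b'$ have no variable in common. After multiplying by two new variables, we
may assume that $a', b' \in A_+$. We can now substitute in the two factors
independently. The intersection of the T-ideals generated by $a'$ and by
$b'$ is a suitable $J$.
\end{proof}

\subsubsection{One free factor}

\begin{Lemma} \label{lem:one}
Let $J_0$ be a nonzero T-ideal and $R := A/J_0$. The stable subspaces of
$A \otimes R$ that are closed under left multiplication on the first factor
satisfy the ascending chain condition.
\end{Lemma}
\begin{proof}
Let $N$ be such a subspace. For $p \in R$, write $\langle p \rangle$ for the
stable subspace generated by $p$. Let $Q(N)$ be the set of the $p \in R$
such that $J \otimes \langle p \rangle \subseteq N$ for some nonzero T-ideal
$J$. This is a stable subspace of $R$. We claim that
\begin{equation} \label{equ:coefficients}
    N \subseteq A \otimes Q(N).
\end{equation}

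For $w \in J_0$, the inner derivation $[w, -]$ acts by zero on $R$. Hence
$N$ is also closed under right multiplication by $J_0$ on the first factor.
Fix a nonzero multilinear $g \in J_0$. Then $N$ is preserved when we apply
to the first factor a map~\eqref{equ:shorten} followed by right
multiplication by $g$.

Let $\sum_i a_i \otimes p_i \in N$, where the $a_i$ are linearly
independent, and let $p$ be one of the $p_i$. Repeating the previous
operation, we obtain $a \otimes p \in N$ for some $a \ne 0$. We may assume
that $a \in A_+$. Let $x_1, \dots, x_m$ be the variables occurring in $a$
or in a representative of $p$. Let $g_1, \dots, g_m$ be copies of $g$ in
pairwise disjoint sets of new variables. The substitution
$x_i \mapsto x_i + g_i$ fixes $p$. Apply it, and keep the component of top
degree in the new variables. We get
\begin{equation}
    b \otimes p \in N, \qquad b := a_{\mathrm{top}}(g_1, \dots, g_m),
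\end{equation}
where $a_{\mathrm{top}}$ is the top homogeneous component of $a$. The $g_i$
are linearly independent and homogeneous of the same degree, so they
generate a free algebra and $b \ne 0$.

Since $b$ and $p$ have no variable in common, we have
$J \otimes \langle p \rangle \subseteq N$, where $J$ is the left ideal
generated by the images of $b$ under all substitutions. This left ideal is
stable, hence preserved by inner derivations, hence two-sided. So
$p \in Q(N)$, which proves~\eqref{equ:coefficients}.

Now let $(N_n)$ be an ascending chain. By Theorem~\ref{thm:modules} for
$d = 1$, there is an $n_0$ such that, for $n \geq n_0$, all the $Q(N_n)$
are equal to one finitely generated stable subspace $Q$. Intersecting the
T-ideals attached to its generators, we obtain a nonzero T-ideal $J$ such
that
\begin{equation}
    J \otimes Q \subseteq N_n \subseteq A \otimes Q, \qquad n \geq n_0.
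\end{equation}
The space $(A/J) \otimes Q$ is a subquotient of
$(A/(J \cap J_0))^{\otimes 2}$. We conclude by Theorem~\ref{thm:modules}
for $d = 2$.
\end{proof}

\subsection{Finite bases of identities}
We use the notations of Section~\ref{subsec:dias}. Let $\Omega$ be the
kernel of $\pi : D \to A_+$. It is a sub-bimodule of $D$.

\begin{Lemma} \label{lem:omega}
For any nonzero T-ideal $I$ of $D$, there is a nonzero T-ideal $J$ of $A$
such that $\Omega \cap JDJ \subseteq I$.
\end{Lemma}
\begin{proof}
Let $\ia$ be the set of the tensors $\sum a \otimes b$ of $A \otimes A$
such that $\sum a \omega b \in I$ for all $\omega \in \Omega$. Since $I$
and $\Omega$ are bimodules, $\ia$ is a two-sided ideal of $A \otimes A$.

Take a nonzero multilinear $f \in I$, and a variable $x$ that is central in
some monomial of $f$. Write $f = \sum_i a_i \check{x} b_i + f'$, where $x$
is not central in any monomial of $f'$. Then
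$\alpha := \sum_i a_i \otimes b_i$ is nonzero and does not involve $x$. Let
$\phi$ be a substitution and $\omega \in \Omega$. Consider the dialgebra
endomorphism $\psi$ sending $\check{x}$ to $\omega$ and any other
$\check{y}$ to $1 \otimes \phi(y)$. We have $\bar\psi(x) = 0$, so
$\psi(f') = 0$ by~\eqref{equ:endo}. Therefore
\begin{equation}
    \psi(f) = \sum_i \phi(a_i) \, \omega \, \phi(b_i) \in I.
\end{equation}
Thus $\ia$ contains the stable ideal generated by $\alpha$. By
Lemma~\ref{lem:two}, $J \Omega J \subseteq I$ for some nonzero T-ideal $J$.

It remains to show that $\Omega \cap JDJ = J \Omega J$. By (R6), $J$ is flat
on both sides. So the sequence
\begin{equation}
    0 \to J \otimes_A \Omega \otimes_A J \to J \otimes_A D \otimes_A J
    \to J \otimes_A A_+ \otimes_A J \to 0
\end{equation}
is exact. Since $D$ is a free bimodule, multiplication identifies the middle
term with $JDJ$. By flatness again, the last term embeds into
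$J \otimes_A J$, which embeds into $A$. Hence the kernel of $\pi$ on $JDJ$
is $J \Omega J$.
\end{proof}

\begin{Theorem} \label{thm:dias}
The T-ideals of the free dialgebra satisfy the ascending chain condition.
Equivalently, every variety of dialgebras is defined by finitely many
identities, and every quotient of the operad $\Dias$ is finitely presented.
\end{Theorem}
\begin{proof}
We equip $D$ with the multiplications by $A$ on both sides and with all
dialgebra endomorphisms. Let $I_1 \subseteq I_2 \subseteq \cdots$ be
T-ideals of $D$. We may assume that $I_1 \ne 0$. Let $J$ be given by
Lemma~\ref{lem:omega} for $I_1$. By~\eqref{equ:endo}, the subspaces $JD$,
$DJ$, and $JDJ$ are invariant.

The space $J_0 := A_+ J = VJ$ is a nonzero T-ideal. Under the identification
$D = A \otimes A_+$, we have
\begin{equation}
    D/DJ = A \otimes (A_+/J_0) \subseteq A \otimes (A/J_0).
\end{equation}
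By Lemma~\ref{lem:one}, $D/DJ$ is noetherian. Reversing all words, we see in
the same way that $D/JD$ is noetherian. Since
$JD \cap DJ = J \otimes V \otimes J = JDJ$, the space $D/JDJ$ embeds into
$D/JD \oplus D/DJ$. Hence the images of the $I_n$ in $D/JDJ$ stabilize.

On the other hand, each $I_n \cap JDJ$ contains the kernel of $\pi$ on
$JDJ$. So it is determined by its image under $\pi$. These images form an
ascending chain of T-ideals of $A$, which stabilizes by
Corollary~\ref{cor:kemer}. Therefore the chain $(I_n)$ stabilizes. The last
assertion follows because $\Dias$ itself is finitely presented.
\end{proof}

The hypothesis on the characteristic cannot be removed. Every variety of
associative algebras is a variety of dialgebras, so the examples
of~\cite{Bel99,Gri99,Shc99} apply.

We say that the quotient of $\Dias$ associated with a T-ideal $I$ lies
\emph{above $\As$} if $\pi(I) = 0$. This means that the corresponding variety
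contains all associative algebras.

\begin{Corollary} \label{cor:dias_modules}
Let $\Pca$ be a nonzero quotient of $\Dias$ that does not lie above $\As$.
Then every finitely generated right $\Pca$-module is noetherian, and $\Pca$
is of finite homological type.
\end{Corollary}
\begin{proof}
Let $I$ be the T-ideal of $\Pca$, and set $J := \pi(I) \ne 0$. For $f \in I$
and $g \in D$, both $f \vdash g$ and $g \dashv f$ lie in $I$. So
$JD + DJ \subseteq I$. Hence $D/I$, with the action of the substitutions, is
a subquotient of $(A/A_+J)^{\otimes 2}$. By Theorem~\ref{thm:modules}, every
$\Pca^{\otimes d}$ is noetherian as a right $\As$-module through $\dashv$,
and therefore as a right $\Pca$-module. Theorem~\ref{thm:minimal} gives the
second assertion.
\end{proof}

\subsection{Two open questions}
Theorem~\ref{thm:modules} requires $J \ne 0$, and we do not know whether
finitely generated right modules over $\As$ itself are noetherian.
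Section~\ref{sec:dias} handles free tensor factors only because T-ideals of
$D$ are closed under more operators than submodules are.

We also do not know whether Theorem~\ref{thm:dias} holds for the
symmetrization of $\Dias_\gamma$ when $\gamma \geq 2$. By~\cite{Gir16}, this
operad has dimension $n \gamma^{n - 1} n!$ in arity $n$. A finitely generated
right $\As$-module has dimension at most $n!$ times a polynomial in $n$, so
our reduction to modules over $\As$ does not apply as it stands.

\begin{thebibliography}{DIU23}

\bibitem[AK10]{AK10} E. Aljadeff and A. Kanel-Belov, Representability and
Specht problem for $G$-graded algebras, \emph{Adv. Math.} 225 (2010).

\bibitem[AR82]{AR82} S. A. Amitsur and A. Regev, PI-algebras and their
cocharacters, \emph{J. Algebra} 78 (1982).

\bibitem[BC86]{BC86} J. Bergen and M. Cohen, Actions of commutative Hopf
algebras, \emph{Bull. London Math. Soc.} 18 (1986).

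\bibitem[Bel99]{Bel99} A. Ya. Belov, On non-Spechtian varieties,
\emph{Fundam. Prikl. Mat.} 5 (1999).

\bibitem[BR87]{BR87} A. Berele and A. Regev, Hook Young diagrams with
applications to combinatorics and to representations of Lie superalgebras,
\emph{Adv. Math.} 64 (1987).

\bibitem[Bra84]{Bra84} A. Braun, The nilpotency of the radical in a finitely
generated PI ring, \emph{J. Algebra} 89 (1984).

\bibitem[Coh06]{Coh06} P. M. Cohn, \emph{Free Ideal Rings and Localization in
General Rings}, Cambridge University Press, 2006.

\bibitem[DIU23]{DIU23} V. Dotsenko, N. Ismailov, and U. Umirbaev, Polynomial
identities in Novikov algebras, \emph{Math. Z.} 303 (2023).

\bibitem[DK10]{DK10} V. Dotsenko and A. Khoroshkin, Gr\"obner bases for
operads, \emph{Duke Math. J.} 153 (2010).

\bibitem[Dre26]{Dre26} V. Drensky, Finite basis problem for varieties of
algebraic systems, arXiv:2602.18805, 2026.

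\bibitem[EH79]{EH79} D. Eisenbud and M. Hochster, A Nullstellensatz with
nilpotents and Zariski's main lemma on holomorphic functions,
\emph{J. Algebra} 58 (1979).

\bibitem[ELS01]{ELS01} L. Ein, R. Lazarsfeld, and K. E. Smith, Uniform bounds
and symbolic powers on smooth varieties, \emph{Invent. Math.} 144 (2001).

\bibitem[Fre09]{Fre09} B. Fresse, \emph{Modules over Operads and Functors},
Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[Gir16]{Gir16} S. Giraudo, Pluriassociative algebras I: The
pluriassociative operad, \emph{Adv. Appl. Math.} 77 (2016).

\bibitem[Gri90]{Gri90} A. V. Grishin, On the finite basis property of systems
of generalized polynomials, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 54 (1990).

\bibitem[Gri99]{Gri99} A. V. Grishin, Examples of T-spaces and T-ideals of
characteristic 2 without the finite basis property, \emph{Fundam. Prikl.
Mat.} 5 (1999).

\bibitem[GZ05]{GZ05} A. Giambruno and M. Zaicev, \emph{Polynomial Identities
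and Asymptotic Methods}, Math. Surveys Monogr. 122, Amer. Math. Soc., 2005.

\bibitem[HH02]{HH02} M. Hochster and C. Huneke, Comparison of symbolic and
ordinary powers of ideals, \emph{Invent. Math.} 147 (2002).

\bibitem[Kem87]{Kem87} A. R. Kemer, Finite basis property of identities of
associative algebras, \emph{Algebra and Logic} 26 (1987).

\bibitem[Kem91]{Kem91} A. R. Kemer, \emph{Ideals of Identities of Associative
Algebras}, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem[Lew74]{Lew74} J. Lewin, A matrix representation for associative
algebras I, \emph{Trans. Amer. Math. Soc.} 188 (1974).

\bibitem[Lod01]{Lod01} J.-L. Loday, Dialgebras, in \emph{Dialgebras and
Related Operads}, Lecture Notes in Math. 1763, Springer, 2001.

\bibitem[LP90]{LP90} L. Le Bruyn and C. Procesi, Semisimple representations
of quivers, \emph{Trans. Amer. Math. Soc.} 317 (1990).

\bibitem[LV12]{LV12} J.-L. Loday and B. Vallette, \emph{Algebraic Operads},
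Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Mar96]{Mar96} M. Markl, Models for operads, \emph{Comm. Algebra} 24
(1996).

\bibitem[Shc99]{Shc99} V. V. Shchigolev, Examples of infinitely based
T-ideals, \emph{Fundam. Prikl. Mat.} 5 (1999).

\bibitem[Shc01]{Shc01} V. V. Shchigolev, Finite basis property of T-spaces
over fields of characteristic zero, \emph{Izv. Math.} 65 (2001).

\bibitem[SS17]{SS17} S. V. Sam and A. Snowden, Gr\"obner methods for
representations of combinatorial categories, \emph{J. Amer. Math. Soc.} 30
(2017).

\end{thebibliography}

\end{document}
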